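# Lefschetz theorems for toric varieties defined by atomic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feichtner and Yuzvinsky attached to a finite atomic lattice $\mathcal L$ with a building set $\mathcal G$ a graded algebra $D(\mathcal L,\mathcal G)$, the Chow ring of a smooth toric variety. We study which parts of the Hodge theory of matroids survive when $\mathcal L$ is not geometric. For every $\mathcal L$ and every $\mathcal G$ containing $\hat1$, we prove a two-sided hard Lefschetz theorem on an open cone of ample classes. Its ranges are given by the length of $\mathcal L$ and by the number of atoms needed to generate $\hat 1$. In contrast, every homogeneous integer polynomial of degree $p\ge2$, multiplied by $p!$, is the volume polynomial of nef classes in one of these algebras.

## 1. Introduction

In [FY], Feichtner and Yuzvinsky defined an algebra $D=D(\mathcal L,\mathcal G)$ for an arbitrary finite atomic lattice $\mathcal L$ and identified it with the Chow ring of a smooth, non-complete toric variety. If $\mathcal L$ is the intersection lattice of a complex hyperplane arrangement, then $D$ is also the cohomology ring of a De Concini–Procesi compactification. How much of the structure of such a cohomology ring is present for other lattices?

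For geometric lattices, Adiprasito, Huh and Katz [AHK] proved Poincaré duality, the hard Lefschetz theorem and the Hodge–Riemann relations. Their results were extended to polymatroids in [PP] and [CHLSW]. These theorems rest on a submodular rank function and concern balanced fans. For a general atomic lattice, the fan need not be balanced or even pure, and $D$ need not satisfy Poincaré duality.

Our first result, Theorem 1, is a Lefschetz theorem that requires none of these properties. The rank is replaced by two numbers: the least number $d$ of atoms with join $\hat1$, and the length $r$ of a longest chain. For all $\ell$ in a nonempty open convex cone of ample classes, the map
$$\ell^j:D^k\longrightarrow D^{k+j}$$
is injective if $2k+j\le d-1$ and surjective if $2k+j\ge r-1$. For geometric lattices $d=r$, and the two ranges meet.

Our second result, Theorem 2, shows that the Hodge–Riemann relations have no such extension. For geometric lattices these relations force volume polynomials of nef classes to be Lorentzian in the sense of [BH]. For atomic lattices there is no constraint at all, even when the top graded piece of $D$ has rank one. It follows that the injectivity in Theorem 1 cannot be extended to the whole ample cone.

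These results fall short of a full Hodge theory for atomic lattices. Theorem 1 concerns only a subcone of the ample cone, so it does not contain the theorem of [AHK]. We also leave open whether its surjectivity part holds for all ample classes.

Section 2 recalls the algebra and describes a supply of ample classes. Section 3 proves the Lefschetz theorem. Section 4 turns an arbitrary finite lattice into an atomic lattice whose intersection numbers record joins. Section 5 uses this construction to realize all polynomials, and section 6 gives examples.

## 2. The algebra $D(\mathcal L,\mathcal G)$

Throughout, $\mathcal L$ is a finite atomic lattice with $\hat0\ne\hat1$. We follow the terminology of [FK] and [FY].

A set $\mathcal G\subseteq\mathcal L\setminus\{\hat0\}$ is a *building set* if, for every $X\ne\hat0$, the join map $\prod_i[\hat0,G_i]\to[\hat0,X]$ is an isomorphism. Here the $G_i$ are the maximal elements of $\mathcal G_{\le X}$, called the *factors* of $X$. We always assume $\hat1\in\mathcal G$.

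A set $\mathcal S\subseteq\mathcal G$ is *nested* if no antichain in $\mathcal S$ with at least two elements has its join in $\mathcal G$. We use the following fact [FK, Prop. 2.8].

**(N)** *The elements of an antichain in a nested set are the factors of their join.*

In particular, incomparable elements of a nested set have meet $\hat0$. Hence the elements of a nested set lying above a given $Y\ne\hat0$ form a chain.

**Definition 1.** The algebra $D(\mathcal L,\mathcal G)$ is the quotient of $\mathbb Z[x_G:G\in\mathcal G]$ by the monomials with non-nested support and the linear forms $\sum_{G\ge a}x_G$, one for each atom $a$. We write $D(\mathcal L)$ when $\mathcal G=\mathcal L\setminus\{\hat0\}$. The letter $D$ alone denotes $D(\mathcal L,\mathcal G)\otimes\mathbb R$, graded by $\deg x_G=1$.

For $X\le Y$, let $d(X,Y)$ be the least number of atoms that must be joined to $X$ to obtain $Y$. For an element $A$ of a nested set $\mathcal S$, put
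$$d_{\mathcal S}(A)=d\Big(\bigvee\mathcal S_{<A},\,A\Big).$$
This number is positive.

**Proposition 1** ([FY, Thms. 1, 2 and Cor. 1]). *Let $\{A_1,\dots,A_k\}$ be a nested antichain, possibly empty, with join $A$, and let $B\in\mathcal G$ satisfy $B>A$. Then*
$$x_{A_1}\cdots x_{A_k}\Big(\sum_{G\ge B}x_G\Big)^{d(A,B)}\tag{1}$$
*vanishes in $D(\mathcal L,\mathcal G)$. These polynomials and the non-nested monomials form a Gröbner basis for any lexicographic order in which $x_B>x_G$ whenever $B<G$. The standard monomials are*
$$\prod_{A\in\mathcal S}x_A^{m(A)},\qquad \mathcal S\text{ nested},\quad 0<m(A)<d_{\mathcal S}(A),\tag{2}$$
*and they form a $\mathbb Z$-basis of the algebra.*

Positivity is defined as in [AHK], by convexity on the nested set fan modulo the line spanned by the ray of $\hat1$.

**Definition 2.** A class $\ell\in D^1$ is *nef* if, for each nested set $\mathcal S\ni\hat1$, it has an expression $\sum c_Gx_G$ such that

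- $c_G=0$ for $G\in\mathcal S$;
- $c_G\ge0$ for every $G\notin\mathcal S$ with $\mathcal S\cup\{G\}$ nested.

It is *ample* if the latter inequalities can all be made strict.

Both conditions define convex cones, and the sum of a nef and an ample class is ample. We put
$$h_G=-\sum_{Y\ge G}x_Y\quad(G\in\mathcal G),\qquad \alpha=h_{\hat1}.$$
For matroids these are the simplicial generators studied in [BES]. They span $D^1$.

**Proposition 2.** *Each $h_G$ is nef. If all $t_G$ are positive, then $\sum_{G\in\mathcal G}t_Gh_G$ is ample.*

**Proof.** Fix a nested set $\mathcal S\ni\hat1$. Call an atom $a\le G$ *free for $G$* if every $Z\in\mathcal S$ above $a$ is also above $G$.

Each $G\in\mathcal G$ has a free atom. Otherwise, since $\mathcal L$ is atomic, $G$ lies below the join of the elements $Z\in\mathcal S$ with $Z\not\ge G$. By (N), the maximal such $Z$ are the factors of that join. Then $G$ lies below one of them, a contradiction.

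For an atom $a$ that is free for $G$, the linear relation at $a$ gives
$$h_G=\sum_{Y\ge a,\ Y\not\ge G}x_Y .\tag{3}$$
No element of $\mathcal S$ occurs on the right, so $h_G$ is nef.

Now represent each $h_G$ by the average of (3) over its free atoms. Let $Y\in\mathcal G\setminus\mathcal S$, and let $G$ be the least element of $\mathcal S$ above $Y$. An atom that is free for $Y$ is also free for $G$. Hence $x_Y$ has a positive coefficient in the expression for $h_G$. This proves the second assertion. $\square$

## 3. The Lefschetz theorem

Put $d=d(\hat0,\hat1)$, and let $r$ be the length of a longest chain in $\mathcal L$. For $C\ge1$ define
$$K_C=\Big\{\sum_{G\in\mathcal G}t_Gh_G\ \Big|\ t_G>0\text{ for all }G,\quad t_G>Ct_B\text{ whenever }B<G\Big\}.$$
This is the image of a nonempty open convex cone under a linear surjection onto $D^1$, so it is itself a nonempty open convex cone. It consists of ample classes by Proposition 2.

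**Theorem 1.** *Let $\mathcal L$ be a finite atomic lattice and $\mathcal G$ a building set containing $\hat1$. There is a constant $C$ such that, for every $\ell\in K_C$ and all $j,k\ge0$, the map*
$$\ell^j:D^k\longrightarrow D^{k+j}$$
*is injective if $2k+j\le d-1$ and surjective if $2k+j\ge r-1$.*

We will degenerate $D$ to a monomial algebra. Transferring Lefschetz properties from an initial ideal is a standard device; see [Wi]. For matroids, the grouping of the monomials (2) into products of chains appears in [ANR], where all the products have the same middle degree. For general lattices the middle degrees differ, and we first bound them.

For a nested set $\mathcal S\ni\hat1$, put $w(\mathcal S)=\sum_{A\in\mathcal S}d_{\mathcal S}(A)$.

**Proposition 3.** *We have $d\le w(\mathcal S)\le r$.*

**Proof.** For each $A\in\mathcal S$, choose $d_{\mathcal S}(A)$ atoms whose join with $A'=\bigvee\mathcal S_{<A}$ is $A$. Order $\mathcal S$ linearly, compatibly with the order of $\mathcal L$, and concatenate these lists of atoms in that order.

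By induction, once the list for $A$ has been read, the join of all atoms read so far is the join of $A$ and its predecessors. The full list has $w(\mathcal S)$ entries and join $\hat1$. Thus $d\le w(\mathcal S)$.

For the upper bound, we show that every entry strictly increases the partial join. Fix $A$, and let $A,Z_1,\dots,Z_s$ be the maximal elements among $A$ and its predecessors. By (N), the interval below their join is
$$[\hat0,A]\times\prod_i[\hat0,Z_i].$$
In these coordinates, the partial join just before the list for $A$ is $(A',Z_1,\dots,Z_s)$. The atoms in that list change only the first coordinate. Each of them strictly increases it, since otherwise it could be omitted, contrary to the minimality of $d(A',A)$.

The partial joins therefore form a chain of length $w(\mathcal S)$. $\square$

**Proof of Theorem 1.** We proceed in three steps.

**1. Rescaling.** Let $\ell=\sum t_Gh_G\in K_C$, and put $c_G=\sum_{A\in\mathcal G_{\le G}}t_A$. Then $\ell=-\sum c_Gx_G$. For $B<G$ in $\mathcal G$ we have $c_B\le|\mathcal G|\,t_B$ and $c_G\ge t_G$, so
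$$0<\varepsilon_{BG}:=\frac{c_B}{c_G}\le\frac{|\mathcal G|}{C}.\tag{4}$$
In the variables $y_G=c_Gx_G$, the class $-\ell$ becomes $\lambda=\sum_Gy_G$. Up to nonzero scalars, the relations (1) become
$$y_{A_1}\cdots y_{A_k}\Big(y_B+\sum_{G>B}\varepsilon_{BG}\,y_G\Big)^{d(A,B)}.\tag{5}$$

Regard the $\varepsilon_{BG}$ as indeterminates for the moment. The polynomials (5) are monic, and their initial monomials do not depend on $\varepsilon$. For each standard monomial $\mu$ in the variables $y_G$, divide $\lambda\mu$ by the polynomials (5) and the non-nested monomials, working over $\mathbb Z[\varepsilon]$. The remainders form a matrix $M(\varepsilon)$ with polynomial entries.

At the values (4), this is the matrix of multiplication by $-\ell$ on $D$, by Proposition 1. At $\varepsilon=0$, it is the matrix of multiplication by $\lambda$ on the monomial algebra $D_0$ defined by the initial ideal.

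Injectivity and surjectivity are open conditions, and only finitely many of the maps in the theorem have both source and target nonzero. By (4), it therefore suffices to prove the assertion for $\lambda$ acting on $D_0$.

**2. Filtering by support.** For a nested set $\mathcal S\ni\hat1$, let $V_{\mathcal S}$ be the span of the standard monomials whose support, together with $\hat1$, equals $\mathcal S$. The spaces
$$F_s=\bigoplus_{|\mathcal S|\ge s}V_{\mathcal S}$$
form a finite decreasing filtration of $D_0$ by homogeneous ideals.

In $F_s/F_{s+1}$, each $V_{\mathcal S}$ with $|\mathcal S|=s$ is a direct summand as a module. The variables $y_G$ with $G\notin\mathcal S$ act on it as zero. Write $\mathcal T=\mathcal S\setminus\{\hat1\}$. By (2), the module $V_{\mathcal S}$ is either zero or isomorphic to
$$\mathbb R[y_{\hat1}]\big/\big(y_{\hat1}^{\,d_{\mathcal S}(\hat1)}\big)\ \otimes\ \bigotimes_{A\in\mathcal T}\mathbb R[y_A]\big/\big(y_A^{\,d_{\mathcal S}(A)-1}\big),\tag{6}$$
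with its generator placed in degree $|\mathcal T|$. Its highest degree is
$$\sum_{A\in\mathcal S}\big(d_{\mathcal S}(A)-1\big)=w(\mathcal S)-|\mathcal T|-1 .$$
Its lowest and highest degrees thus add up to $w(\mathcal S)-1$.

**3. The graded pieces.** Each factor of (6) is an irreducible representation of $\mathfrak{sl}_2$, with multiplication by the variable as raising operator. Hence $V_{\mathcal S}$ is a representation with raising operator $\lambda$. Its piece of degree $k$ has weight $2k-(w(\mathcal S)-1)$.

It follows that $\lambda^j:V_{\mathcal S}^k\to V_{\mathcal S}^{k+j}$ is injective if $2k+j\le w(\mathcal S)-1$ and surjective if $2k+j\ge w(\mathcal S)-1$. This is the classical Lefschetz property of monomial complete intersections [St].

By Proposition 3, the assertions of the theorem hold on every graded piece of the filtration. They therefore hold on $D_0$. $\square$

**Corollary 1.** *Let $\Gamma$ be the group of automorphisms of $\mathcal L$ that preserve $\mathcal G$, and let $k\le m$.*

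(i) *If $k+m\le d-1$, then $D^k$ is isomorphic to a $\Gamma$-submodule of $D^m$.*

(ii) *If $k+m\ge r-1$, then $D^m$ is isomorphic to a $\Gamma$-submodule of $D^k$.*

(iii) *The numbers $\dim D^i-\dim D^{i-1}$, for $0\le i\le d/2$, form the Hilbert function of a standard graded algebra.*

**Proof.** Put $t_G=(2C)^{e(G)}$, where $e(G)$ is the length of $[\hat0,G]$. This defines a $\Gamma$-invariant class $\ell\in K_C$. Assertions (i) and (ii) follow from Theorem 1 and complete reducibility. For (iii), truncate $D/(\ell)$ above degree $d/2$. $\square$

For lattices that fit into a matroid, surjectivity holds on a larger cone. This is a direct consequence of [AHK].

**Proposition 4.** *Identify each element of $\mathcal L$ with the set of atoms below it. Suppose that all these sets are flats of a matroid of rank $\rho$ on the atoms. Let $\mathcal G$ be the maximal building set, and let $\ell=\sum t_Gh_G$ with all $t_G>0$. Then $\ell^j:D^k\to D^{k+j}$ is surjective for $2k+j\ge\rho-1$.*

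**Proof.** Let $\mathcal M$ be the lattice of flats of the matroid. Sending $x_F$ to zero for $F\notin\mathcal L$ defines a surjection $D(\mathcal M)\to D(\mathcal L)$. It sends $h_F$ to $h_{\overline F}$, where $\overline F$ is the least element of $\mathcal L$ containing $F$.

Thus $\ell$ lifts to a combination $\tilde\ell$ of all the $h_F$ with positive coefficients. This class is ample by Proposition 2. By [AHK, Thm. 8.8], multiplication by $\tilde\ell^{\,\rho-1-2i}$ is an isomorphism from degree $i$ to degree $\rho-1-i$ of $D(\mathcal M)\otimes\mathbb R$ whenever $2i\le\rho-1$. This gives the stated surjectivity for $\mathcal M$, and surjectivity passes to quotients. $\square$

## 4. The lattice $\mathcal L_p(\mathcal P)$

Fix an integer $p\ge2$ and a finite lattice $\mathcal P$ with at least three elements. We do not assume that $\mathcal P$ is atomic. Denote its least and greatest elements by $0$ and $1$.

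**Construction of $\mathcal L_p(\mathcal P)$.**

(0) Take pairwise disjoint sets $P_F$, for $F\in\mathcal P\setminus\{0\}$, with $|P_F|=p$ for $F\ne1$ and $|P_1|=1$. Let $E$ be their union. An element of $P_F$ is said to have *label* $F$.

(1) For $F\ne0$, put $\widetilde F=\bigcup_{0<G\le F}P_G$. Call these sets *big*. In particular, $\widetilde1=E$.

(2) Call a subset of $E$ *small* if it has at most $p$ elements and is not one of the sets $P_F$ with $F\ne1$.

(3) Let $\mathcal L_p(\mathcal P)$ consist of the big and the small sets, ordered by inclusion.

Subsets of small sets are small. The intersection of two big sets is big or empty. All singletons are small, and $|E|\ge p+1$. Hence $\mathcal L_p(\mathcal P)$ is an atomic lattice with set of atoms $E$.

The join of a set of atoms that is not small is $\widetilde F$, where $F$ is the join of their labels. Big sets have at least $p$ elements, so every lattice element containing a big set is big. For a big set we abbreviate $x_{\widetilde F}$ and $h_{\widetilde F}$ to $x_F$ and $h_F$.

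**Proposition 5.** *The algebra $D(\mathcal L_p(\mathcal P))$ vanishes in degrees above $p$, and its piece of degree $p$ is freely generated by $\alpha^p$. For $F_1,\dots,F_p\in\mathcal P\setminus\{0\}$,*
$$h_{F_1}\cdots h_{F_p}=\begin{cases}\alpha^p&\text{if }F_1\vee\dots\vee F_p=1,\\0&\text{otherwise.}\end{cases}\tag{7}$$

**Proof.** We first record four facts about the metric.

(a) $d(\emptyset,E)=p+1$, and $d(\emptyset,\widetilde F)=p$ for $F\ne1$. Indeed, no set of at most $p$ atoms has join $E$, whereas every $(p+1)$-set containing $P_1$ does. For $F\ne1$, the set $P_F$ has join $\widetilde F$, and sets with fewer than $p$ elements are small.

(b) $d(\widetilde F,\widetilde G)=1$ for $F<G$. It suffices to adjoin an element of $P_G$.

(c) $d(S,T)=|T|-|S|$ for small sets $S\subset T$.

(d) $d(S,\widetilde F)\le p+1-|S|$ for a small set $S\subset\widetilde F$. This is clear if $|\widetilde F|=p$. Otherwise, extend $S$ to a $(p+1)$-subset of $\widetilde F$ that meets $P_F$.

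For the maximal building set, nested sets are chains. Consider a basis monomial (2), and let $\mathcal T$ be its support with $E$ removed. Its degree is at most
$$w(\mathcal T\cup\{E\})-|\mathcal T|-1.$$
By (b), the chain $\mathcal T$ contains at most one big set, which must then be its largest element. There are three cases with $\mathcal T\ne\emptyset$.

- If $\mathcal T$ consists of small sets, then $w\le p+1$ by (c) and (d).
- If $\mathcal T$ consists of one big set, then $w=p+1$ by (a) and (b).
- If $\mathcal T$ contains sets of both kinds, then $w\le p+2$ by (b), (c) and (d), and $|\mathcal T|\ge2$.

In each case the degree is at most $p-1$. The remaining basis monomials are $x_E^i$ for $0\le i\le p$, by (a). This proves the first assertion.

Next let $Y,G\in\mathcal P\setminus\{0\}$ with $Y\not\ge G$. Any element above $G$ that is comparable with $Y$ lies above $Y\vee G$. Hence
$$x_Yh_G=x_Yh_{Y\vee G}=0,$$
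where the last equality is relation (1) together with (b).

Expanding $h_F$ now gives $h_Fh_G=h_{F\vee G}h_G$. Expanding $h_G$ in the latter product gives
$$h_Fh_G=h_{F\vee G}^2.$$
Repeated use of this identity yields $h_{F_1}\cdots h_{F_p}=h_J^p$, where $J=\bigvee_iF_i$. If $J=1$, this is $\alpha^p$. Otherwise it vanishes, by (a) and relation (1) for the empty antichain. $\square$

As for a matroid of rank $p+1$, we therefore have a canonical isomorphism $\deg:D^p\to\mathbb R$ with $\deg\alpha^p=1$.

## 5. Volume polynomials

**Theorem 2.** *Let $f\in\mathbb Z[s_1,\dots,s_m]$ be a nonzero homogeneous polynomial of degree $p\ge2$. There is a finite atomic lattice $\mathcal L$ with the following properties.*

(i) *We have $d(\hat0,\hat1)=p+1$, and the top graded piece of $D(\mathcal L)$ is $\mathbb Z\alpha^p$.*

(ii) *There are integral nef classes $\ell_1,\dots,\ell_m$ such that*
$$\deg\,(s_1\ell_1+\dots+s_m\ell_m)^p=p!\,f(s_1,\dots,s_m).$$

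**Proof.** Allowing repetitions, write
$$f=\sum_{e=1}^N\sigma_e\,s_{c(e,1)}\cdots s_{c(e,p)},\qquad \sigma_e=\pm1 .$$
Take pairwise disjoint sets $Q_{e,i}$ for $1\le e\le N$ and $1\le i\le p$. All of them are singletons, except that $Q_{e,1}$ has three elements when $\sigma_e=-1$. Put $V_e=\bigcup_iQ_{e,i}$ and $V=\bigcup_eV_e$.

Let $\mathcal P$ consist of the subsets of $V$ that contain none of the $V_e$, together with a greatest element $1$. This is a lattice. The join of a family of subsets is $1$ if their union contains some $V_e$, and is their union otherwise. Since $p\ge2$, all subsets of each $Q_{e,i}$ belong to $\mathcal P$.

Put $\mathcal L=\mathcal L_p(\mathcal P)$. Then (i) holds by Proposition 5 and its proof. Define
$$\eta_{e,i}=\begin{cases}h_{\{u\}}&\text{if }Q_{e,i}=\{u\},\\ h_{\{u,v\}}+h_{\{u,w\}}+h_{\{v,w\}}-h_{\{u,v,w\}}&\text{if }Q_{e,i}=\{u,v,w\}.\end{cases}$$

**Claim.** *Every $\eta_{e,i}$ is nef.*

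**Proof of the claim.** By Proposition 2, only a class $\eta$ of the second type needs an argument. For $Y\in\mathcal L$, let $\chi_u(Y)$ be $1$ if $Y$ contains the big set associated with $\{u\}$, and $0$ otherwise. Define $\chi_v$ and $\chi_w$ likewise, and put $\kappa=\chi_u+\chi_v+\chi_w$. Then
$$\eta=-\sum_Y\max\{\kappa(Y)-1,0\}\,x_Y .$$

Fix a chain $\mathcal S\ni E$. After permuting $u,v,w$, we may assume that $\chi_u\ge\chi_v$ and $\chi_u\ge\chi_w$ on $\mathcal S$. We have
$$\eta=h_{\{v\}}+h_{\{w\}}+\sum_Y\Big(\chi_v(Y)+\chi_w(Y)-\max\{\kappa(Y)-1,0\}\Big)x_Y .$$
The coefficients in the last sum are nonnegative, and they vanish for $Y\in\mathcal S$. Writing $h_{\{v\}}$ and $h_{\{w\}}$ as in (3) gives the expression required by Definition 2. This proves the claim.

Now put $\ell_a=\sum_{c(e,i)=a}\eta_{e,i}$. These classes are nef. Expand $(\sum_as_a\ell_a)^p$ into products of $p$ classes $h_F$. Each index $F$ is a subset of a single $Q_{e,i}$.

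By (7), such a product is nonzero exactly when its indices cover some $V_e$. Since $V_e$ consists of $p$ blocks, the indices must then be $Q_{e,1},\dots,Q_{e,p}$ in some order. There are $p!$ orders, and each contributes
$$\sigma_e\,s_{c(e,1)}\cdots s_{c(e,p)}\,\alpha^p.$$
Summing over $e$ proves (ii). $\square$

**Corollary 2.** *Every real homogeneous polynomial of degree $p\ge2$ is a limit of volume polynomials of ample classes on lattices satisfying* (i).

**Proof.** Approximate the polynomial by nonzero rational ones. Clear denominators, apply Theorem 2 and rescale the classes. Then add a small multiple of an ample class to each of them. $\square$

Thus no nontrivial closed condition on mixed degrees of ample classes holds for all of these lattices. We also obtain a limit on how far Theorem 1 can be extended.

**Corollary 3.** *For every $p\ge2$, there are an atomic lattice with $d(\hat0,\hat1)=p+1$ and an ample class $\ell$ with $\ell^p=0$. In particular, the injectivity in Theorem 1 fails for some ample classes.*

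**Proof.** Theorem 2 for $f=-s^p$ gives a nef class $\eta$ with $\deg\eta^p<0$. Let $\omega$ be ample. For small $\delta>0$,
$$\deg(\eta+\delta\omega)^p<0<\deg(\alpha+\delta\omega)^p.$$
The segment joining these two classes consists of ample classes, and it contains a class $\ell$ with $\deg\ell^p=0$. Since $\deg$ is an isomorphism, $\ell^p=0$. $\square$

## 6. Examples

**Geometric lattices.** Here $d=r$ is the rank. Theorem 1 says that $\ell^{\,r-1-2k}:D^k\to D^{r-1-k}$ is an isomorphism for $\ell\in K_C$ and $2k\le r-1$. This is the known hard Lefschetz theorem, restricted to that cone.

**Face lattices.** Let $\mathcal L$ be the face lattice of an $n$-dimensional polytope. Then $r=n+1$, and $d$ is the least number of vertices that lie on no common facet. For a $k$-neighborly polytope we have $d\ge k+1$, so Corollary 1 gives $\dim D^i\le\dim D^{k-i}$ for $2i\le k$.

The vertex sets of faces are flats of the affine dependence matroid of the vertices, which has rank $n+1$. For the maximal building set, Proposition 4 therefore gives the surjectivity range of Theorem 1 for every positive combination of the $h_G$.

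**Subgroup lattices.** Let $\mathcal P$ be the subgroup lattice of a finite group of composite order. On $\mathcal L_p(\mathcal P)$, consider the nef class
$$\ell=\sum_{g\ne1}h_{\langle g\rangle}.$$
By (7), $\deg\ell^p$ is the number of ordered $p$-tuples of non-identity elements that generate the group.

**Failure of the Hodge index theorem.** Let $\mathcal P$ be the face lattice of a square with consecutive vertices $a,b,c,e$. On $\mathcal L_2(\mathcal P)$, formula (7) gives
$$\deg\,(s_1h_a+s_2h_b+s_3h_c+s_4h_e)^2=2(s_1s_3+s_2s_4).$$
This form has signature $(2,2)$, although all four classes are nef.
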